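\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\II{{\mathbf 1}}
\def\MM{{\mathcal M}}
\def\FF{{\mathcal F}}
\def\LL{{\mathcal L}}
\def\CC{{\mathscr C}}
\def\id{{\rm id}}
\def\dd{{\rm d}}
\def\ii{{\rm i}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\newcommand{\TV}[1]{\left\|#1\right\|_{TV}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\begin{center}
{\LARGE\bf Optimal well-posedness and exact convergence rates\\[2mm] for the centered Fleming-Viot process}\\[4mm]
\textsc{Claude. Autonomous unpublished manuscript}\\[2mm]
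\rule{10cm}{.5pt}
\end{center}

\textbf{Abstract.} The centered \textsc{Fleming-Viot} process is the \textsc{Fleming-Viot} process with Brownian mutation on $\R^d$ and resampling rate $\gamma$, seen from its barycenter. \textsc{Champagnat} and \textsc{Hass} proved uniqueness for its martingale problem when the initial condition has moments of all orders. We prove that this problem, even in a very weak local form, has a solution if and only if the initial condition has a finite first moment and mean zero, and that the solution is always unique. We then compute the worst-case total variation distance to equilibrium at every time, and an asymptotic equivalent of the distance for every initial law. From a deterministic initial condition $\mu$, the exponential rate is exactly $2\gamma$, unless $|\widehat\mu(\eta)|^2=2\gamma/(2\gamma+|\eta|^2)$ for all $\eta$, in which case it is exactly $6\gamma$.

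\begin{center}\rule{10cm}{.5pt}\end{center}

\section{Introduction}

The process of \textsc{Fleming} and \textsc{Viot} \cite{FV} describes the distribution of types in a large neutral population subject to mutation and resampling. It is defined by a martingale problem, for which uniqueness is usually obtained by duality: the law of a sample of $n$ individuals is computed by following their lineages backward in time \cite{DH,EK,DK}. The same genealogy controls convergence to equilibrium. For parent-independent mutation, it gives the transition function and bounds in total variation \cite{EG}.

With Brownian mutation on $\R^d$ there is no equilibrium, because the population wanders off while remaining coherent. \textsc{Moran} \cite{Mo} and \textsc{Kingman} \cite{Ki} discovered this in discrete models by studying the relative positions of individuals. The measure-valued model was studied in \cite{DH}, and weak ergodicity of the population seen from its mean was obtained in \cite{Sh} and \cite[Section 9.1]{EK}.

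The closest work to ours is that of \textsc{Champagnat} and \textsc{Hass} \cite{CH}, who needed the centered process as the fast component of a model of adaptive dynamics \cite{CH2}. They wrote down its martingale problem and proved existence for centered initial conditions with a finite second moment \cite[Theorem 2.4]{CH}. They proved uniqueness when \emph{all} moments are finite \cite[Theorem 3.1]{CH}, and showed that their dual process cannot be expected to give more \cite[Remark 6.5]{CH}. They also proved exponential convergence in total variation \cite[Theorem 4.1]{CH}. Their argument gives an upper bound of order $te^{-2\gamma t}$, where $\gamma$ is the resampling rate.

We first determine the exact range of well-posedness. Uniqueness needs no additional hypothesis, so the problem of \cite{CH} is well posed on its whole state space. Moreover, although the generator involves the covariance of the measure, the threshold for existence is the \emph{first} moment. Below this threshold there is no solution, even if the martingale property is only required away from time $0$.

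We then determine the speed of convergence. The worst-case distance to equilibrium at time $t$ equals the probability that the \textsc{Kingman} coalescent has more than one block, which is equivalent to $3e^{-2\gamma t}$. Every fixed initial law does better, and we find an equivalent of the distance for each of them. For instance, if $d=1$ and the initial condition has finite variance $v\neq1/(2\gamma)$, the distance is equivalent to
\[
\frac{3}{\sqrt{2\pi e}}\,\Big|v-\frac1{2\gamma}\Big|\,\frac{e^{-2\gamma t}}{t}.
\]
For deterministic initial conditions, exactly two exponential rates occur: $2\gamma$ and $6\gamma$.

Our starting point is the idea of \cite{Mo,Ki} of considering samples up to translation. On the corresponding test functions, the terms of the generator due to centering cancel, and the classical moment duality of \cite{DH,EK} becomes available for every solution. The worst-case upper bound is the coalescent bound already used in \cite{CH}. The main work on ergodicity lies in the lower bounds: we show that the positions of the oldest families can be read off a large sample, with a negligible loss in total variation.

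Section \ref{S2} contains the martingale problem and the existence criterion. Uniqueness is the subject of Section \ref{S3}, and the rates of convergence are obtained in Section \ref{S4}. The proofs postponed from Sections \ref{S2} and \ref{S3} are in Sections \ref{S5} and \ref{S6}. Two lemmas on the heat semi-group are proved in an appendix.

\section{Existence for the centered \textsc{Fleming-Viot} process}\label{S2}

\subsection{Martingale problem and main result}

Fix $d\geqslant1$ and $\gamma>0$. Let $\MM_1$ be the set of probability measures on $\R^d$, with the weak topology. For $p\in\{1,2\}$, let $\MM_1^{c,p}$ be the \textsc{Borel} subset of measures with a finite moment of order $p$ and mean zero. We write $\langle g,\nu\rangle:=\int g\,\dd\nu$, $\id=(\id_1,\dots,\id_d)$ for the identity of $\R^d$, and $\tau_a\sharp\,\nu$ for the image of $\nu$ under $x\mapsto x+a$. We set $M_2(\nu):=\langle|\id|^2,\nu\rangle\in[0,\infty]$, $e_\eta(x):=e^{\ii\eta\cdot x}$ and $\widehat\nu(\eta):=\langle e_\eta,\nu\rangle$. The covariance
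\begin{equation}\label{cov}
\Cov_\nu(g,h):=\frac12\iint(g(x)-g(y))(h(x)-h(y))\,\nu(\dd x)\nu(\dd y)
\end{equation}
is taken without complex conjugation, as are martingale brackets. The space $\CC^2_b$ consists of the $\CC^2$ functions on $\R^d$ which are bounded together with their first two derivatives.

The original \textsc{Fleming-Viot} process is the continuous $\MM_1$-valued process $Y$, unique in law given $Y_0$, such that for $g,h\in\CC^2_b$ the processes
\[
M_t(g):=\langle g,Y_t\rangle-\langle g,Y_0\rangle-\frac12\int_0^t\langle\Delta g,Y_s\rangle\,\dd s
\]
are martingales with
\begin{equation}\label{brY}
\langle M(g),M(h)\rangle_t=2\gamma\int_0^t\Cov_{Y_s}(g,h)\,\dd s.
\end{equation}
It is \textsc{Markov}, it commutes with translations, and the mean measure of $Y_t$ is the law at time $t$ of a Brownian motion with initial law $Y_0$ \cite{DH,EK}.

For $\nu\in\MM_1^{c,2}$, let $\Sigma(\nu)$ be its covariance matrix, and set
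\begin{align*}
b(g,\nu)&:=\tfrac12\langle\Delta g,\nu\rangle+\gamma\tr\big(\Sigma(\nu)\langle\Hess g,\nu\rangle\big)-2\gamma\langle\nabla g\cdot\id,\nu\rangle,\\
q(g,h,\nu)&:=\Cov_\nu\big(g-\langle\nabla g,\nu\rangle\cdot\id,\ h-\langle\nabla h,\nu\rangle\cdot\id\big).
\end{align*}
For $F\in\CC^2(\R,\R)$, $g\in\CC^2_b$ and $F_g(\nu):=F(\langle g,\nu\rangle)$, the generator of \cite[Definition 2.1]{CH} reads
\[
\LL F_g(\nu):=F'(\langle g,\nu\rangle)\,b(g,\nu)+\gamma F''(\langle g,\nu\rangle)\,q(g,g,\nu).
\]
By \eqref{cov}, there is a constant $C$, depending only on $\gamma$, $d$ and a bound on $\nabla g$ and $\Hess g$, such that
\begin{equation}\label{bound}
|b(g,\nu)|+q(g,g,\nu)\leqslant C(1+M_2(\nu)).
\end{equation}

\begin{Def}\label{def}
Let $\mu\in\MM_1$. A continuous $\MM_1$-valued process $(X_t)_{t\geqslant0}$, adapted to a filtration $(\FF_t)_{t\geqslant0}$, is a \emph{solution of the centered \textsc{Fleming-Viot} martingale problem} with initial condition $\mu$ if $X_0=\mu$ and:
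\begin{itemize}
\item[\rm\bf(i)] almost surely, $X_t\in\MM_1^{c,2}$ for almost every $t$, and $\int_\varepsilon^tM_2(X_s)\,\dd s<\infty$ for all $0<\varepsilon<t$;
\item[\rm\bf(ii)] for all $\varepsilon>0$, $F\in\CC^2(\R,\R)$ and $g\in\CC^2_b$, the process
\[
F_g(X_t)-F_g(X_\varepsilon)-\int_\varepsilon^t\LL F_g(X_s)\,\dd s,\qquad t\geqslant\varepsilon,
\]
is a local martingale.
\end{itemize}
\end{Def}

In \cite{CH}, a solution must stay in $\MM_1^{c,2}$, have a locally bounded second moment on $[0,\infty)$, and give square integrable martingales from time $0$. Such a solution satisfies Definition \ref{def}. Our uniqueness and non-existence statements therefore apply to it.

\begin{Thm}\label{thmE}
Let $\mu\in\MM_1$. The problem of Definition \ref{def} has a solution if and only if $\mu\in\MM_1^{c,1}$. More precisely:
\begin{itemize}
\item[\rm\bf(1)] If $\mu\in\MM_1^{c,1}$ and $Y_0=\mu$, then almost surely $Y_t$ has a finite first moment for all $t\geqslant0$, and
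$Z_t:=\tau_{-\langle\id,Y_t\rangle}\sharp\,Y_t$ is a solution.
\item[\rm\bf(2)] Every solution satisfies {\rm\bf(i)} and {\rm\bf(ii)} with $\varepsilon=0$ as well.
\item[\rm\bf(3)] If a solution exists, then $\mu\in\MM_1^{c,1}$.
\end{itemize}
\end{Thm}

\subsection{Sketch of proof of Theorem \ref{thmE}}

If $\mu$ has a first moment, the barycenter of $Y$ is a continuous martingale. The trace of its bracket is $2\gamma\int_0^tM_2(Z_s)\,\dd s$. This integral is therefore finite, even when $M_2(\mu)=\infty$. Centering multiplies $\widehat Y_t(\eta)$ by a phase, so \textbf{(1)} follows from \textsc{It\^o}'s product rule. For \textbf{(2)}, we construct a bounded function whose drift near $\mu$ dominates $M_2$. For \textbf{(3)}, we use that \eqref{bound} does not involve $\|g\|_\infty$, which allows us to carry the first moment backward from a positive time to time $0$. The details are in Section \ref{S5}.

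\subsection{Some properties of the solutions}

Let $X$ be a solution. Take $F(r)=r$ and $F(r)=r^2$ in Theorem \ref{thmE} \textbf{(2)}. By \textsc{It\^o}'s formula and polarisation,
\begin{equation}\label{semi}
\langle g,X_t\rangle=\langle g,\mu\rangle+\int_0^tb(g,X_s)\,\dd s+N_t(g),\qquad
\langle N(g),N(h)\rangle_t=2\gamma\int_0^tq(g,h,X_s)\,\dd s,
\end{equation}
where the $N(g)$ are continuous local martingales. This extends by linearity to complex $g,h$. Conversely, \eqref{semi} for a real function $g=h$ implies \textbf{(ii)} for this $g$ and every $F$.

Since $Y$ is \textsc{Markov} and commutes with translations, $Z$ is a homogeneous \textsc{Markov} process on $\MM_1^{c,1}$. We denote its semi-group by $(P_t)_{t\geqslant0}$.

\section{Uniqueness for the centered \textsc{Fleming-Viot} process}\label{S3}

\subsection{Main result}

\begin{Thm}\label{thmU}
Two solutions of the problem of Definition \ref{def} with the same initial condition have the same law.
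\end{Thm}

Thus the problem is well posed exactly on $\MM_1^{c,1}$. Together with the existence result \cite[Theorem 2.4]{CH}, the theorem also shows that the problem as formulated in \cite{CH} is well posed for every $\mu\in\MM_1^{c,2}$.

\subsection{Notations and outline of the uniqueness proof}

\subsubsection{Centered samples}

For a finite signed measure $\sigma$, let $\TV\sigma$ be half the total mass of $|\sigma|$. \textsc{Markov} kernels act on measures from the right, and do not increase this norm.

Let $V_n:=\{x\in(\R^d)^n: x_1+\dots+x_n=0\}$, so that $V_1=\{0\}$. The orthogonal projection $p_n$ onto $V_n$ subtracts from each $x_j$ the mean of $x_1,\dots,x_n$. For a probability measure $\Pi$ on $\MM_1$, the law of the \emph{centered $n$-sample} is
\[
\rho_n^\Pi:=\int p_n\sharp\,\nu^{\otimes n}\ \Pi(\dd\nu).
\]
We write $\rho_n^\mu$ when $\Pi=\delta_\mu$. The \textsc{Fourier} transform of $\rho_n^\Pi$ on $V_n$ is
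\begin{equation}\label{Phi}
\widehat\rho_n^{\,\Pi}(\xi)=\int\Phi_\xi\,\dd\Pi,\qquad\text{where}\quad\Phi_\xi(\nu):=\prod_{j=1}^n\widehat\nu(\xi_j),\quad\xi\in V_n.
\end{equation}

\begin{Lem}\label{lemS}
If $\Pi$ and $\Pi'$ are probability measures on $\MM_1^{c,1}$, then
\[\TV{\Pi-\Pi'}=\sup_{n\geqslant1}\big\|\rho_n^\Pi-\rho_n^{\Pi'}\big\|_{TV}.\]
\end{Lem}

\subsubsection{Duality}

Set $\lambda_n:=\gamma n(n-1)$. On any Euclidean space, $(S_t)_{t\geqslant0}$ denotes the semi-group of standard Brownian motion. For $1\leqslant j<l\leqslant n$, define an injective linear map $\iota_{jl}:V_{n-1}\to V_n$ by
\[
\iota_{jl}(y):=p_n(y_1,\dots,y_{l-1},y_j,y_l,\dots,y_{n-1}).
\]
Let $J_n$ be the \textsc{Markov} kernel from $V_{n-1}$ to $V_n$ which applies $\iota_{jl}$ for a uniformly chosen pair $j<l$.

\begin{Prop}\label{propD}
Let $X$ be any solution, $r\geqslant0$, and $A\in\FF_r$ with $\P(A)>0$. Let $\Pi_t$ be the law of $X_{r+t}$ given $A$, and $\rho_n(t):=\rho_n^{\Pi_t}$. Then, for all $n\geqslant2$ and $t\geqslant0$,
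\begin{equation}\label{rec}
\rho_n(t)=e^{-\lambda_nt}\rho_n(0)S_t+\int_0^t\lambda_ne^{-\lambda_ns}\rho_{n-1}(t-s)J_nS_s\,\dd s.
\end{equation}
\end{Prop}

Lemma \ref{lemS} and Proposition \ref{propD} are proved in Section \ref{S6}.

\begin{Rem}
The dual process of \cite{CH} creates particles through second order operators $K_{i,j}$ with unbounded coefficients. Their sum vanishes on translation invariant functions, but the dual process applies them one at a time and does not use this cancellation. This is why the obstruction of \cite[Remark 6.5]{CH} does not arise here.
\end{Rem}

\subsubsection{Proof of Theorem \ref{thmU} from Lemma \ref{lemS} and Proposition \ref{propD}}

Let $X$ and $X'$ be two solutions started from $\mu$. By \textbf{(i)} and \textsc{Fubini}'s theorem, the set $\mathcal T$ of times at which both belong almost surely to $\MM_1^{c,2}$ is dense in $[0,\infty)$. Let $t_0=0$, and let $0<t_1<t_2<\cdots$ belong to $\mathcal T$. We show by induction on $m$ that $(X_{t_0},\dots,X_{t_m})$ and $(X'_{t_0},\dots,X'_{t_m})$ have the same law. This is clear for $m=0$.

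Assume it for $m$. Condition each process on the event that its vector lies in a given \textsc{Borel} set of positive probability. The conditional laws at time $t_m$ agree. Since $\rho_1(t)=\delta_0$, equation \eqref{rec} shows, by induction on $n$, that the conditional laws at time $t_{m+1}$ have the same centered $n$-samples for all $n$. They are carried by $\MM_1^{c,1}$, so they agree by Lemma \ref{lemS}. This completes the induction. The theorem follows by continuity of the paths.\hfill$\square$

\section{Ergodicity for the centered \textsc{Fleming-Viot} process}\label{S4}

Our first result gives the worst case at each time.

\begin{Thm}\label{thmW}
The semi-group $(P_t)_{t\geqslant0}$ has a unique invariant probability measure $\pi$ on $\MM_1^{c,1}$. For every $t>0$,
\[
\sup_{\mu\in\MM_1^{c,1}}\TV{P_t(\mu,\cdot)-\pi}=\sum_{j\geqslant2}(-1)^j(2j-1)e^{-\gamma j(j-1)t}\leqslant3e^{-2\gamma t}.
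\]
The supremum is unchanged if it is restricted to Gaussian measures $\mu$.
\end{Thm}

By uniqueness, $\pi$ is the invariant measure studied in \cite{CH}. Our second result treats each initial law separately.

\begin{Thm}\label{thmA}
Let $\Pi\neq\pi$ be a probability measure on $\MM_1^{c,1}$. Let $k\geqslant2$ be the smallest integer such that $\rho_k^\Pi\neq\rho_k^\pi$, which exists by Lemma \ref{lemS}, and set
\[
D(t):=\TV{(\rho_k^\Pi-\rho_k^\pi)S_t}.
\]
Then, as $t\to\infty$, we have $D(t)\to0$, $t^{-1}\log D(t)\to0$, and
\[
\TV{\Pi P_t-\pi}\sim\binom{2k-1}{k}\,e^{-\gamma k(k-1)t}\,D(t).
\]
\end{Thm}

The factor $D(t)$ only involves the heat equation in dimension $(k-1)d$, and $\rho_k^\pi$ is given explicitly by \eqref{pi} below. We prove the two theorems in Sections \ref{S41} to \ref{S43}, and apply them to deterministic initial conditions in Section \ref{S44}.

\subsection{Expansion along \textsc{Kingman}'s coalescent}\label{S41}

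Let $(T_j)_{j\geqslant2}$ be independent exponential variables with parameters $\lambda_j$. For $1\leqslant k\leqslant n$, set
\[
H_{n,k}:=T_{k+1}+\dots+T_n,\qquad H_k:=\sum_{j>k}T_j,\qquad\Gamma_{n,k}:=J_{k+1}S_{T_{k+1}}\cdots J_nS_{T_n}.
\]
Thus $H_{n,k}$ is the time the coalescent takes to go from $n$ to $k$ blocks, and $\Gamma_{n,k}$ is a random \textsc{Markov} kernel from $V_k$ to $V_n$. For $n=k$ they are $0$ and the identity. For $\alpha<\lambda_{k+1}$, we have $\E(e^{\alpha H_k})=\prod_{j>k}\lambda_j/(\lambda_j-\alpha)<\infty$. Since $\lambda_j-\lambda_k=\gamma(j-k)(j+k-1)$,
\begin{equation}\label{cnk}
c_{n,k}:=\E\big(e^{\lambda_kH_{n,k}}\big)=\binom{2k-1}{k}\frac{n!\,(n-1)!}{(n-k)!\,(n+k-1)!}\ \xrightarrow[n\to\infty]{}\ \E\big(e^{\lambda_kH_k}\big)=\binom{2k-1}{k}.
\end{equation}

\begin{Lem}\label{lemI}
Let $\Pi,\Pi'$ be probability measures on $\MM_1^{c,1}$, and $\sigma_n(t):=\rho_n^{\Pi P_t}-\rho_n^{\Pi'P_t}$. For $1\leqslant k\leqslant n$ and $t\geqslant0$,
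\[
\TV{\sigma_n(t)-\E\big(\II_{\{H_{n,k}\leqslant t\}}\,\sigma_k(t-H_{n,k})\,\Gamma_{n,k}\big)}\leqslant\P(H_{n,k}>t).
\]
\end{Lem}

\begin{proof}
There is nothing to prove for $n=k$. Apply \eqref{rec} to $Z$ and integrate over the initial condition. This gives
\begin{equation}\label{recs}
\sigma_n(t)=\P(T_n>t)\,\sigma_n(0)S_t+\E\big(\II_{\{T_n\leqslant t\}}\,\sigma_{n-1}(t-T_n)J_nS_{T_n}\big).
\end{equation}
Insert the estimate for $n-1$, and use $\TV{\sigma_n(0)}\leqslant1$. The error is at most
$\P(T_n>t)+\P(T_n\leqslant t,\ H_{n-1,k}>t-T_n)=\P(H_{n,k}>t)$.
\end{proof}

\subsection{The worst case and proof of Theorem \ref{thmW}}\label{S42}

The series in the statement is the classical expression of $\P(H_1>t)$ \cite{Ta}.\medskip

\textbf{Step 1. Upper bound.} Since $\sigma_1=0$, Lemmas \ref{lemS} and \ref{lemI} give, for all $\Pi$ and $\Pi'$,
\[
\TV{\Pi P_t-\Pi'P_t}\leqslant\P(H_1>t)=\P(T_2>t-H_2)\leqslant\E\big(e^{-\lambda_2(t-H_2)}\big)=3e^{-2\gamma t}.
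\]
Taking $\Pi'=\Pi P_s$ shows that $(\Pi P_t)_{t\geqslant0}$ is \textsc{Cauchy} in total variation. Its limit $\pi$ is invariant. The same inequality gives uniqueness of $\pi$ and the upper bound.\medskip

\textbf{Step 2. Lower bound.} Let $\mu_L$ be the centered Gaussian measure with covariance $LI$, and let $\rho_n^L(t)$ be the law of the centered $n$-sample of $P_t(\mu_L,\cdot)$. We claim that, for every continuous $f:V_n\to[0,1]$ vanishing at infinity,
\[
\limsup_{L\to\infty}\,\langle f,\rho_n^L(t)\rangle\leqslant\P(H_{n,1}\leqslant t).
\]
This is trivial for $n=1$. For $n\geqslant2$, we have $\rho_n^L(0)=\delta_0S_L$, so the first term of \eqref{rec} contributes nothing in the limit. The function $J_nS_sf$ is continuous with values in $[0,1]$. It vanishes at infinity because the maps $\iota_{jl}$ are linear and injective. The claim follows by induction from the reverse \textsc{Fatou} lemma. Hence
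\[
\liminf_{L\to\infty}\TV{P_t(\mu_L,\cdot)-\pi}\geqslant\langle f,\rho_n^\pi\rangle-\P(H_{n,1}\leqslant t).
\]
Letting $f\uparrow1$ and then $n\to\infty$, the right-hand side tends to $\P(H_1>t)$.\hfill$\square$\medskip

For $\xi\in V_n$ and $j<l$, let $\xi^{jl}\in V_{n-1}$ be obtained by adding $\xi_l$ to $\xi_j$ and deleting $\xi_l$. Then $\xi\cdot\iota_{jl}(y)=\xi^{jl}\cdot y$, so that
\begin{equation}\label{FJ}
\lambda_n\,\widehat{\rho J_n}(\xi)=2\gamma\sum_{j<l}\widehat\rho(\xi^{jl})
\end{equation}
for every finite measure $\rho$ on $V_{n-1}$. Letting $t\to\infty$ in \eqref{rec} for the stationary process, we obtain
\begin{equation}\label{pi}
\widehat\rho_1^{\,\pi}=1,\qquad\widehat\rho_n^{\,\pi}(\xi)=\frac{2\gamma}{\lambda_n+|\xi|^2/2}\sum_{j<l}\widehat\rho_{n-1}^{\,\pi}(\xi^{jl}).
\end{equation}
In particular, $\widehat\rho_n^{\,\pi}$ is real analytic, and $\rho_n^\pi$ has moments of all orders.

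\subsection{The oldest families and proof of Theorem \ref{thmA}}\label{S43}

We use Lemma \ref{lemI} with $\Pi'=\pi$. Set $\sigma:=\rho_k^\Pi-\rho_k^\pi$ and $u_t:=\sigma S_t$. For $t>0$, we identify $u_t$ with its density. By \eqref{recs} and the definition of $k$, we have $\sigma_j(t)=0$ for all $j<k$ and all $t$. Hence
\begin{equation}\label{sk}
\sigma_k(t)=e^{-\lambda_kt}u_t.
\end{equation}

\textbf{Step 1. Slow variation of $u_t$.} Recall that if a characteristic function on $\R$ is analytic near $0$, then the corresponding law has all its moments and is determined by them \cite[Chapter 7]{Lu}. Suppose that $\widehat\sigma$ vanished near $0$. By \eqref{pi}, the measures $\rho_k^\Pi$ and $\rho_k^\pi$ would then have the same one-dimensional projections, contradicting $\sigma\neq0$.

So Lemma \ref{lemH} applies to $\sigma$, and gives $t^{-1}\log D(t)\to0$. Lemma \ref{lemM} with $m=0$ gives $D(t)\to0$. Fix $\varepsilon\in(0,\lambda_{k+1}-\lambda_k)$. By Lemma \ref{lemH} \textbf{(3)}, there is a constant $C$ such that
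\begin{equation}\label{dom}
\frac{D(t-s)}{D(t)}\leqslant Ce^{\varepsilon s}\quad(0\leqslant s\leqslant t),\qquad\frac1{D(t)}\leqslant Ce^{\varepsilon t}.
\end{equation}

\textbf{Step 2. Upper bound.} Let $f_t(s):=e^{-\lambda_k(t-s)}D(t-s)$ for $s\leqslant t$, and $f_t(s):=1$ for $s>t$. This function of $s$ is non-decreasing, because $D$ is non-increasing and $D\leqslant1$. By Lemmas \ref{lemS} and \ref{lemI} and by \eqref{sk},
\[
\TV{\Pi P_t-\pi}\leqslant\sup_{n\geqslant k}\E f_t(H_{n,k})\leqslant\E f_t(H_k).
\]
The ratio $f_t(s)/f_t(0)$ tends to $e^{\lambda_ks}$ by Lemma \ref{lemH} \textbf{(3)}. It is at most $Ce^{(\lambda_k+\varepsilon)s}$ for all $s\geqslant0$, by \eqref{dom}. Dominated convergence and \eqref{cnk} give
\[
\limsup_{t\to\infty}\frac{\TV{\Pi P_t-\pi}}{e^{-\lambda_kt}D(t)}\leqslant\binom{2k-1}{k}.
\]

\textbf{Step 3. Reduction of the lower bound to a fixed kernel.} Fix $n\geqslant k$ and write $H:=H_{n,k}$. Let $v_t:=u_t/D(t)$. By Lemma \ref{lemH} \textbf{(2)},
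\begin{equation}\label{flat}
\TV{v_t}=1,\qquad\|\nabla v_t\|_{L^1}\xrightarrow[t\to\infty]{}0.
\end{equation}
Let $\Gamma:=c_{n,k}^{-1}\E(e^{\lambda_kH}\Gamma_{n,k})$. This is a \textsc{Markov} kernel from $V_k$ to $V_n$ which does not depend on $t$. By Lemma \ref{lemI} and \eqref{sk},
\begin{multline*}
\TV{\frac{\sigma_n(t)}{e^{-\lambda_kt}D(t)}-c_{n,k}\,v_t\Gamma}
\leqslant\E\Big(\II_{\{H\leqslant t\}}e^{\lambda_kH}\frac{\TV{u_{t-H}-u_t}}{D(t)}\Big)\\
+\E\big(\II_{\{H>t\}}e^{\lambda_kH}\big)+\frac{e^{\lambda_kt}\,\P(H>t)}{D(t)}.
\end{multline*}
Each term is the expectation of a variable which tends to $0$, by Lemma \ref{lemH} \textbf{(3)} for the first one. By \eqref{dom}, these variables are bounded by a constant times $e^{(\lambda_k+\varepsilon)H}$. So the right-hand side tends to $0$.

We prove in Step 4 that $\TV{v_t\Gamma}\to1$. Since $\TV{\Pi P_t-\pi}\geqslant\TV{\sigma_n(t)}$, it will follow that
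\[
\liminf_{t\to\infty}\frac{\TV{\Pi P_t-\pi}}{e^{-\lambda_kt}D(t)}\geqslant c_{n,k}.
\]
Letting $n\to\infty$ in \eqref{cnk} then finishes the proof.\medskip

\textbf{Step 4. Recovering the ancestors from the sample.} Each $J_j$ inserts a copy of a coordinate to the right of that coordinate, and each $S_s$ adds an independent vector. Consequently, $\Gamma(y,\cdot)$ is the law of
\begin{equation}\label{x}
x=p_n(y_{a(1)},\dots,y_{a(n)})+W,
\end{equation}
where the law of the pair $(a,W)$ does not depend on $y$. Here $W\in V_n$, and $a$ is a surjection from $\{1,\dots,n\}$ onto $\{1,\dots,k\}$ such that the indices $i_j:=\min a^{-1}(j)$ increase with $j$. The weight $e^{\lambda_kH}$ in the definition of $\Gamma$ only affects the law of $(a,W)$.

Let $r>0$, and define a measurable map $\Theta:V_n\to V_k$ as follows. Go through $x_1,\dots,x_n$ in order, and keep a point if it is at distance greater than $2r$ from all points already kept. If exactly $k$ points are kept, $\Theta(x)$ is their image under $p_k$. Otherwise $\Theta(x):=0$. Let
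\[
B:=\Big\{y\in V_k:\ \min_{j\neq l}|y_j-y_l|\leqslant4r\Big\}.
\]
For a fixed value of $(a,W)$, write $\Psi(y):=\Theta(x)$, with $x$ given by \eqref{x}. If $|W|\leqslant r$ and $y\notin B$, then $|x_i-x_{i'}|\leqslant2r$ exactly when $a(i)=a(i')$. The points kept are then $x_{i_1},\dots,x_{i_k}$, so
\[
\Psi(y)=y+W',\qquad\text{where }W':=p_k(W_{i_1},\dots,W_{i_k}).
\]
Hence, when $|W|\leqslant r$,
\begin{equation}\label{dec}
\TV{\Psi\sharp\,v_t-v_t}\leqslant\int_B|v_t(y)|\,\dd y+\frac{|W'|}2\,\|\nabla v_t\|_{L^1}.
\end{equation}
The set $B$ is contained in $\binom k2$ slabs $\{|y\cdot e|\leqslant4r\}$, where $e$ is a unit vector of $V_k$. On each line of direction $e$ on which $v_t$ is integrable, $\sup|v_t|\leqslant\int|\partial_ev_t|$. Therefore $\int_B|v_t|\leqslant8r\binom k2\|\nabla v_t\|_{L^1}$, and the right-hand side of \eqref{dec} tends to $0$ by \eqref{flat}.

The left-hand side of \eqref{dec} is at most $2$ for every $(a,W)$. Averaging over $(a,W)$ gives
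\[
\limsup_{t\to\infty}\TV{\Theta\sharp\,(v_t\Gamma)-v_t}\leqslant2\,\P(|W|>r).
\]
Now $\TV{\Theta\sharp\,(v_t\Gamma)}\leqslant\TV{v_t\Gamma}\leqslant\TV{v_t}=1$, and $r$ is arbitrary. Thus $\TV{v_t\Gamma}\to1$.\hfill$\square$

\subsection{Application: deterministic initial conditions}\label{S44}

We call $\mu\in\MM_1^{c,1}$ \emph{exceptional} if
\begin{equation}\label{exc}
|\widehat\mu(\eta)|^2=\frac{2\gamma}{2\gamma+|\eta|^2}\qquad\text{for all }\eta\in\R^d.
\end{equation}
Exceptional measures exist in every dimension. One is the law of $G_0G/\sqrt{2\gamma}$, where $G_0\in\R$ and $G\in\R^d$ are independent standard Gaussian variables. For $d=1$, another is the centered exponential law with variance $1/(2\gamma)$.

\begin{Cor}\label{cor}
Let $\mu\in\MM_1^{c,1}$ and $d_\mu(t):=\TV{P_t(\mu,\cdot)-\pi}$.
\begin{itemize}
\item[\rm\bf(1)] If $\mu$ is not exceptional, then $t^{-1}\log d_\mu(t)\to-2\gamma$.
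\item[\rm\bf(2)] If $\mu$ is exceptional, then $d_\mu(t)\sim Ct^{-m/2}e^{-6\gamma t}$ for some $C\in(0,\infty)$ and some integer $1\leqslant m\leqslant6$.
\item[\rm\bf(3)] If $\mu\in\MM_1^{c,2}$ and $Q:=\Sigma(\mu)-I/(2\gamma)$, then
\[
\lim_{t\to\infty}te^{2\gamma t}d_\mu(t)=\frac34\,\E\big|G\cdot QG-\tr Q\big|.
\]
This limit is positive unless $Q=0$. For $d=1$, it equals $3|Q|/\sqrt{2\pi e}$.
\end{itemize}
\end{Cor}

\begin{proof}
\textbf{Step 1. Proof of (1).} By \eqref{Phi} and \eqref{pi}, the two sides of \eqref{exc} are $\widehat\rho_2^{\,\mu}(\eta,-\eta)$ and $\widehat\rho_2^{\,\pi}(\eta,-\eta)$. If $\mu$ is not exceptional, Theorem \ref{thmA} therefore applies with $k=2$.\medskip

\textbf{Step 2. Proof of (2).} Assume \eqref{exc}. Take $\xi=(\eta,\eta,-2\eta)$ and $s:=|\eta|^2/(2\gamma)$. By \eqref{Phi} and \eqref{pi},
\[
|\widehat\rho_3^{\,\mu}(\xi)|^2=\frac1{(1+s)^2(1+4s)},\qquad
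\widehat\rho_3^{\,\pi}(\xi)=\frac1{3(1+s)}\Big(\frac2{1+s}+\frac1{1+4s}\Big)=\frac{1+3s}{(1+s)^2(1+4s)}.
\]
Since $(1+s)^2(1+4s)=(1+3s)^2+4s^3$, the measure $\sigma:=\rho_3^\mu-\rho_3^\pi$ satisfies
\begin{equation}\label{six}
2|\widehat\sigma(\xi)|\geqslant|\widehat\rho_3^{\,\mu}(\xi)|^2-\widehat\rho_3^{\,\pi}(\xi)^2=\frac{4s^3}{(1+s)^4(1+4s)^2}.
\end{equation}
Thus $k=3$. As $\mu$ is centered, \textsc{Jensen}'s inequality gives $\int|x|^p\mu(\dd x)\leqslant\iint|x-y|^p\mu(\dd x)\mu(\dd y)$ for $p\geqslant1$. This is finite because $\rho_2^\mu=\rho_2^\pi$. So $|\sigma|$ has moments of all orders.

Let $m$ be the smallest order of a non-zero moment of $\sigma$. We have $m\geqslant1$ since $\sigma$ has mass zero, and $m\leqslant6$ by \eqref{six}. Lemma \ref{lemM} shows that $t^{m/2}D(t)$ has a finite positive limit, and Theorem \ref{thmA} gives the result.\medskip

\textbf{Step 3. Proof of (3).} If $\mu$ is exceptional, then $Q=0$ and the claim follows from \textbf{(2)}. Otherwise $k=2$. Identify $V_2$ isometrically with $\R^d$ through $x\mapsto(x_1-x_2)/\sqrt2$. Then $\rho_2^\mu$ and $\rho_2^\pi$ are centered, with covariances $\Sigma(\mu)$ and $I/(2\gamma)$. Let $\varphi_1$ be the standard Gaussian density. By Lemma \ref{lemM} with $m=2$,
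\[
tD(t)\to\frac14\int_{\R^d}\big|\tr(Q\Hess\varphi_1(z))\big|\,\dd z=\frac14\,\E\big|G\cdot QG-\tr Q\big|.
\]
It remains to multiply by $\binom32=3$. For $d=1$, note that $\E|G^2-1|=2\int_{-1}^1(1-z^2)\varphi_1(z)\,\dd z=4\varphi_1(1)$.
\end{proof}

\section{Proof of Theorem \ref{thmE}}\label{S5}

Fix a smooth radial function $\chi:\R^d\to[0,1]$, non-increasing in $|x|$, equal to $1$ for $|x|\leqslant1$ and to $0$ for $|x|\geqslant2$. Let $\psi(x):=\sqrt{1+|x|^2}$. For $g\in\{\psi,\id_1,\dots,\id_d\}$, set $g^{(n)}:=g\,\chi(\cdot/n)\in\CC^2_b$. Then $g^{(n)}=g$ on the ball of radius $n$, $|g^{(n)}|\leqslant\psi$, and $\psi^{(n)}\uparrow\psi$. The gradients and Hessians of the $g^{(n)}$ are bounded uniformly in $n$.

We use two standard facts on continuous local martingales starting from $0$ \cite[Chapter IV]{RY}. A sequence of them tends to $0$ uniformly on $[0,t]$ in probability if and only if the brackets at time $t$ tend to $0$ in probability. Moreover, for $\alpha,\beta>0$,
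\begin{equation}\label{leng}
\P(|N_t|>\alpha)\leqslant\P(\langle N\rangle_t>\beta)+\beta/\alpha^2.
\end{equation}

\subsection{The barycenter of the original process}

\begin{Lem}\label{lemR}
Let $Y_0=\mu\in\MM_1^{c,1}$. Almost surely, $\langle\psi,Y_t\rangle<\infty$ and $\int_0^tM_2(Z_s)\,\dd s<\infty$ for all $t\geqslant0$. The process $R_t:=\langle\id,Y_t\rangle$ is a continuous martingale, and \eqref{brY} holds for $g,h\in\CC^2_b\cup\{\id_1,\dots,\id_d\}$, with $M(\id_j):=R^j$.
\end{Lem}

\begin{proof}
Fix $T>0$ and $g\in\{\psi,\id_1,\dots,\id_d\}$. The mean measure of $Y_T$ has a first moment, so $M_T(g^{(n)})$ converges in $L^1$. By \textsc{Doob}'s maximal inequality, $M(g^{(n)})$ converges uniformly on $[0,T]$ in probability to a continuous martingale. The convergence is almost sure along a subsequence.

For $g=\psi$, monotone convergence then gives $\sup_{t\leqslant T}\langle\psi,Y_t\rangle<\infty$ almost surely. For $g=\id_j$, dominated convergence now identifies the limit with $R^j$, simultaneously for all $t\leqslant T$.

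The brackets converge in probability as well. By \eqref{cov}, \eqref{brY} and \textsc{Fatou}'s lemma along a subsequence,
\[
2\gamma\int_0^TM_2(Z_s)\,\dd s=\gamma\int_0^T\!\!\iint|x-y|^2\,Y_s(\dd x)Y_s(\dd y)\,\dd s\leqslant\sum_{j=1}^d\langle R^j\rangle_T<\infty.
\]
The functions $\id_j^{(n)}$ are uniformly \textsc{Lipschitz}. We can therefore pass to the limit in \eqref{brY} by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thmE} (1)}

By Lemma \ref{lemR}, $Z$ is well defined and continuous, starts from $\mu$, and satisfies \textbf{(i)} with $\varepsilon=0$.\medskip

\textbf{Step 1. Trigonometric polynomials.} We have $\widehat Z_t(\eta)=e^{-\ii\eta\cdot R_t}\widehat Y_t(\eta)$. By Lemma \ref{lemR},
\[
\dd\langle\eta\cdot R\rangle_t=2\gamma\,\eta\cdot\Sigma(Z_t)\eta\,\dd t,\qquad
e^{-\ii\eta\cdot R_t}\,\dd\langle\eta\cdot R,M(e_\eta)\rangle_t=2\gamma\,\langle(\eta\cdot\id)e_\eta,Z_t\rangle\,\dd t.
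\]
\textsc{It\^o}'s formula gives
\begin{align*}
\dd\widehat Z_t(\eta)={}&\Big(-\frac{|\eta|^2}2\widehat Z_t(\eta)-\gamma\,\eta\cdot\Sigma(Z_t)\eta\,\widehat Z_t(\eta)-2\ii\gamma\langle(\eta\cdot\id)e_\eta,Z_t\rangle\Big)\dd t\\
&+e^{-\ii\eta\cdot R_t}\,\dd M_t(e_\eta)-\langle\nabla e_\eta,Z_t\rangle\cdot\dd R_t.
\end{align*}
The drift is $b(e_\eta,Z_t)$. By Lemma \ref{lemR} again, the bracket of the local martingale parts for $\eta$ and $\eta'$ has density $2\gamma q(e_\eta,e_{\eta'},Z_t)$. So $Z$ satisfies \eqref{semi} for finite linear combinations of the $e_\eta$. Hence it satisfies \textbf{(ii)}, with $\varepsilon=0$, when $g$ is a real trigonometric polynomial.\medskip

\textbf{Step 2. General test functions.} Let $g\in\CC^2_b$. Extend $g\chi(\cdot/n)$ periodically, with period $6n$ in each coordinate. Choose a \textsc{Fej\'er} mean $g_n$ of this extension within distance $1/n$ of it in $\CC^2_b$. The $g_n$ are bounded in $\CC^2_b$, and converge pointwise to $g$ together with their first two derivatives.

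It follows that $F_{g_n}\to F_g$ boundedly on $\MM_1$, and that $\LL F_{g_n}\to\LL F_g$ on $\MM_1^{c,2}$. By \eqref{bound}, $|\LL F_{g_n}|\leqslant C(1+M_2)$. Stop when $\int_0^tM_2(Z_s)\,\dd s$ reaches a level $L$. The local martingales of Step 1 then become martingales, bounded uniformly in $n$ on bounded time intervals, so their limit is a martingale. The stopping times tend to infinity with $L$, which proves \textbf{(ii)}.\hfill$\square$

\subsection{Proof of Theorem \ref{thmE} (2)}

Let $X$ be a solution with initial condition $\mu\in\MM_1$. Take $g_j:=\id_j^{(n)}$ and $g:=(g_1,\dots,g_d)$. Let $A(\nu)$ be the matrix with rows $\langle\nabla g_j,\nu\rangle$. By dominated convergence, we can fix $n$ so that $\|A(\mu)-I\|<1/2$ in operator norm. Set
\[
U(\nu):=|\langle g,\nu\rangle-\langle g,\mu\rangle|^2.
\]
This bounded continuous function is a sum of $d$ test functions of Definition \ref{def}. We define $\LL U$ by linearity.

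If $\nu\in\MM_1^{c,2}$ and $\|A(\nu)-I\|<1/2$, then $|A(\nu)x|\geqslant|x|/2$, and so
\[
\sum_{j=1}^dq(g_j,g_j,\nu)=\int|g(x)-\langle g,\nu\rangle-A(\nu)x|^2\,\nu(\dd x)\geqslant\frac18M_2(\nu)-\|g\|_\infty^2.
\]
Together with \eqref{bound}, this gives
\[
\LL U(\nu)\geqslant\frac\gamma4M_2(\nu)-2\gamma\|g\|_\infty^2-C\sqrt{U(\nu)}\,(1+M_2(\nu)).
\]
Hence there are an open neighbourhood $O$ of $\mu$ in $\MM_1$ and a constant $C'$ such that $\LL U\geqslant\frac\gamma8M_2-C'$ on $O\cap\MM_1^{c,2}$.

Let $\theta:=1\wedge\inf\{t\geqslant0:X_t\notin O\}$. By continuity, $\theta>0$. Apply \textbf{(ii)} to $U$ between the times $\varepsilon$ and $\theta\vee\varepsilon$. After localisation and monotone convergence, we get
\[
\frac\gamma8\,\E\int_\varepsilon^{\theta\vee\varepsilon}M_2(X_s)\,\dd s\leqslant\|U\|_\infty+C'.
\]
Letting $\varepsilon\to0$ shows that $\int_0^\theta M_2(X_s)\,\dd s<\infty$ almost surely. This gives \textbf{(i)} with $\varepsilon=0$.

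Now consider the process in \textbf{(ii)} with $\varepsilon=0$, stopped when $\int_0^tM_2(X_s)\,\dd s$ reaches $L$. It is continuous, and bounded on bounded intervals by \eqref{bound}. By \textbf{(ii)}, it is a martingale on $[\varepsilon,\infty)$ for each $\varepsilon>0$. By dominated convergence it is a martingale on $[0,\infty)$. Letting $L\to\infty$ concludes the proof.\hfill$\square$

\subsection{Proof of Theorem \ref{thmE} (3)}

Let $X$ be a solution. By \textbf{(2)}, it satisfies \eqref{semi}. By \textsc{Fubini}'s theorem, we can fix $t>0$ such that $X_t\in\MM_1^{c,2}$ almost surely. For $g\in\{\psi,\id_1,\dots,\id_d\}$,
\begin{equation}\label{back}
\langle g^{(n)},\mu\rangle=\langle g^{(n)},X_t\rangle-\int_0^tb(g^{(n)},X_s)\,\dd s-N_t(g^{(n)}).
\end{equation}
By \eqref{bound}, the integral and the bracket $\langle N(g^{(n)})\rangle_t$ are bounded in absolute value by the finite variable $C\int_0^t(1+M_2(X_s))\,\dd s$, where $C$ does not depend on $n$.

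Take $g=\psi$. By \eqref{leng}, the right-hand side of \eqref{back} is bounded in probability. The left-hand side is deterministic and increases to $\langle\psi,\mu\rangle$. So $\mu$ has a finite first moment.

Take now $g=\id_j$. For $\nu\in\MM_1^{c,2}$, we have $b(g^{(n)},\nu)\to-2\gamma\langle\id_j,\nu\rangle=0$. Also $g^{(n)}-\langle\nabla g^{(n)},\nu\rangle\cdot\id\to0$ in $L^2(\nu)$, so that $q(g^{(n)},g^{(n)},\nu)\to0$. By dominated convergence, the last two terms of \eqref{back} tend to $0$ in probability. Therefore $\langle\id_j,\mu\rangle=\langle\id_j,X_t\rangle=0$.\hfill$\square$

\section{Proof of the results of Section \ref{S3}}\label{S6}

\subsection{Proof of Lemma \ref{lemS}}

The map $\nu\mapsto p_n\sharp\,\nu^{\otimes n}$ is a \textsc{Markov} kernel, so the supremum is at most $\TV{\Pi-\Pi'}$.

Conversely, let $\nu\in\MM_1^{c,1}$ and let $x_1,x_2,\dots$ be independent with law $\nu$. By the strong law of large numbers, their empirical measure tends to $\nu$ and their empirical mean tends to $0$. So the empirical measure of $p_n(x_1,\dots,x_n)$ tends to $\nu$ almost surely. For every continuous $F:\MM_1\to[-1,1]$, it follows that
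\[
\int F\,\dd(\Pi-\Pi')=\lim_{n\to\infty}\int_{V_n}F\Big(\frac1n\sum_{j=1}^n\delta_{y_j}\Big)\,(\rho_n^\Pi-\rho_n^{\Pi'})(\dd y)\leqslant2\sup_n\big\|\rho_n^\Pi-\rho_n^{\Pi'}\big\|_{TV}.
\]
Since $\MM_1$ is Polish, the supremum of the left-hand side over such $F$ is $2\TV{\Pi-\Pi'}$.\hfill$\square$

\subsection{Proof of Proposition \ref{propD}}

\textbf{Step 1. Cancellation of the centering terms.} Let $\nu\in\MM_1^{c,2}$, $\Sigma:=\Sigma(\nu)$ and $z(\eta):=\langle e_\eta\,\id,\nu\rangle\in\mathbb C^d$. From the definitions,
\begin{align*}
b(e_\eta,\nu)&=-\tfrac12|\eta|^2\,\widehat\nu(\eta)-\gamma(\eta\cdot\Sigma\eta)\,\widehat\nu(\eta)-2\ii\gamma\,\eta\cdot z(\eta),\\
q(e_\eta,e_{\eta'},\nu)&=\widehat\nu(\eta+\eta')-(1+\eta\cdot\Sigma\eta')\,\widehat\nu(\eta)\widehat\nu(\eta')-\ii\,\widehat\nu(\eta)\,\eta\cdot z(\eta')-\ii\,\widehat\nu(\eta')\,\eta'\cdot z(\eta).
\end{align*}
Let $\xi\in(\R^d)^n$, and define $\Phi_\xi$ and $\xi^{jl}$ by the same formulas as on $V_n$. By \eqref{semi} and \textsc{It\^o}'s formula, $\Phi_\xi(X_t)-\int_0^t\LL\Phi_\xi(X_s)\,\dd s$ is a local martingale, where
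\[
\LL\Phi_\xi(\nu):=\sum_jb(e_{\xi_j},\nu)\prod_{i\neq j}\widehat\nu(\xi_i)+2\gamma\sum_{j<l}q(e_{\xi_j},e_{\xi_l},\nu)\prod_{i\neq j,l}\widehat\nu(\xi_i).
\]
Set $\zeta:=\xi_1+\dots+\xi_n$. Collecting the terms containing $\Sigma$, and those containing $z$, we find
\begin{align*}
\LL\Phi_\xi(\nu)={}&-\Big(\lambda_n+\frac{|\xi|^2}2\Big)\Phi_\xi(\nu)+2\gamma\sum_{j<l}\Phi_{\xi^{jl}}(\nu)\\
&-\gamma(\zeta\cdot\Sigma\zeta)\,\Phi_\xi(\nu)-2\ii\gamma\sum_j\zeta\cdot z(\xi_j)\prod_{i\neq j}\widehat\nu(\xi_i).
\end{align*}
For $\xi\in V_n$ we have $\zeta=0$, and the second line vanishes. The local martingale is then bounded on bounded intervals, so it is a martingale.\medskip

\textbf{Step 2. Conclusion.} Take expectations given $A$. By \eqref{Phi} and \eqref{FJ}, for $\xi\in V_n$,
\[
\frac{\dd}{\dd t}\widehat{\rho_n(t)}(\xi)=-\Big(\lambda_n+\frac{|\xi|^2}2\Big)\widehat{\rho_n(t)}(\xi)+\lambda_n\,\widehat{\rho_{n-1}(t)J_n}(\xi).
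\]
The operator $S_t$ multiplies \textsc{Fourier} transforms by $e^{-t|\xi|^2/2}$. Solving this linear equation therefore shows that the two sides of \eqref{rec} have the same \textsc{Fourier} transform.\hfill$\square$

\appendix
\section{Technical lemmas involved in the ergodicity proof}

Let $V$ be a Euclidean space of dimension $p\geqslant1$, and $\varphi_t$ the centered Gaussian density on $V$ with covariance $tI$. Let $\sigma$ be a finite signed measure on $V$. We set $u_t:=\sigma S_t=\sigma*\varphi_t$ and $D(t):=\TV{u_t}$. The function $D$ is non-increasing.

\subsection{Slow variation lemma}

The proof of \textbf{(2)} below is the usual argument for \textsc{Bernstein}'s inequality, applied to the low frequencies of $u_t$.

\begin{Lem}\label{lemH}
Assume that $\widehat\sigma$ does not vanish identically on any neighbourhood of $0$. Then $D>0$ and, as $t\to\infty$:
\begin{itemize}
\item[\rm\bf(1)] $t^{-1}\log D(t)\to0$.
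\item[\rm\bf(2)] $\|\nabla u_t\|_{L^1}=o(D(t))$.
\item[\rm\bf(3)] For each $s\geqslant0$, $\TV{u_{t-s}-u_t}=o(D(t))$, and hence $D(t-s)\sim D(t)$. For each $\varepsilon>0$, there is a constant $C$ such that $D(t-s)\leqslant Ce^{\varepsilon s}D(t)$ for all $0\leqslant s\leqslant t$.
\end{itemize}
\end{Lem}

\begin{proof}
\textbf{(1)} We have $e^{-t|\xi|^2/2}|\widehat\sigma(\xi)|\leqslant2D(t)\leqslant2D(0)$, and $\widehat\sigma(\xi)\neq0$ for some arbitrarily small $\xi$.\medskip

\textbf{(2)} Let $\kappa$ be a \textsc{Schwartz} function with $\widehat\kappa=1$ on the unit ball. For $\varepsilon>0$, set $\kappa_\varepsilon(x):=\varepsilon^p\kappa(\varepsilon x)$ and $w_t:=\nabla(\varphi_t-\kappa_\varepsilon*\varphi_t)$. Then $\nabla u_t=(\nabla\kappa_\varepsilon)*u_t+\sigma*w_t$, so
\[
\|\nabla u_t\|_{L^1}\leqslant2\varepsilon\|\nabla\kappa\|_{L^1}D(t)+2D(0)\|w_t\|_{L^1}.
\]
The function $\widehat w_t(\xi)=-\ii\xi\,(1-\widehat\kappa(\xi/\varepsilon))e^{-t|\xi|^2/2}$ vanishes for $|\xi|\leqslant\varepsilon$. For $t\geqslant1$, its derivatives of order at most $p$ are bounded by $C_\varepsilon t^p(1+|\xi|)^{p+1}e^{-t|\xi|^2/2}$. By the \textsc{Cauchy-Schwarz} inequality and \textsc{Plancherel}'s formula,
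\[
\|w_t\|_{L^1}\leqslant C\|(1+|x|)^pw_t\|_{L^2}=O\big(e^{-\varepsilon^2t/4}\big).
\]
This is $o(D(t))$ by \textbf{(1)}. Since $\varepsilon$ is arbitrary, \textbf{(2)} follows.\medskip

\textbf{(3)} Since $u_t=u_{t-s}*\varphi_s$, we have $\|u_{t-s}-u_t\|_{L^1}\leqslant\sqrt{ps}\,\|\nabla u_{t-s}\|_{L^1}=o(D(t-s))$. This gives $D(t-s)\sim D(t)$ and the first claim. In particular, $D(j)\leqslant e^\varepsilon D(j+1)$ for all large integers $j$. Hence $D(i)\leqslant Ce^{\varepsilon(j-i)}D(j)$ for all integers $0\leqslant i\leqslant j$. Take $i=\lfloor t-s\rfloor$ and $j=\lceil t\rceil$, and use the monotonicity of $D$.
\end{proof}

\subsection{Moment expansion}

The following is a form of the classical expansion of solutions of the heat equation in terms of moments \cite{DZ}.

\begin{Lem}\label{lemM}
Let $m\geqslant0$ be an integer. Assume that $\int|x|^m|\sigma|(\dd x)<\infty$ and that all moments of $\sigma$ of order less than $m$ vanish. Then
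\[
\lim_{t\to\infty}t^{m/2}D(t)=\frac1{2\,m!}\int_V\Big|\int_V(x\cdot\nabla)^m\varphi_1(z)\,\sigma(\dd x)\Big|\,\dd z.
\]
The limit is positive if and only if some moment of $\sigma$ of order $m$ is non-zero.
\end{Lem}

\begin{proof}
By scaling, $2D(t)=\|\int\varphi_1(\cdot-x/\sqrt t)\,\sigma(\dd x)\|_{L^1}$. The map $h\mapsto\varphi_1(\cdot-h)$ is smooth from $V$ to $L^1(V)$, with bounded derivatives. Subtracting its \textsc{Taylor} polynomial of degree $m-1$ at $0$ (nothing if $m=0$) does not change the integral.

The remainder at $h=x/\sqrt t$, multiplied by $t^{m/2}$, has norm at most $C|x|^m$. It converges in $L^1$ to $(-x\cdot\nabla)^m\varphi_1/m!$. Dominated convergence gives the limit. Finally, the \textsc{Fourier} transform of the inner integral in the statement is $e^{-|\xi|^2/2}\int(-\ii\,\xi\cdot x)^m\sigma(\dd x)$, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}\small

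\bibitem{CH} N. Champagnat and V. Hass. Existence, uniqueness and ergodicity for the centered Fleming-Viot process. arXiv:2203.05405.

\bibitem{CH2} N. Champagnat and V. Hass. Convergence of population processes with small and frequent mutations to the canonical equation of adaptive dynamics. arXiv:2303.09936.

\bibitem{DH} D. A. Dawson and K. J. Hochberg. Wandering random measures in the Fleming-Viot model. \emph{Ann. Probab.}, 10:554--580, 1982.

\bibitem{DK} P. Donnelly and T. G. Kurtz. A countable representation of the Fleming-Viot measure-valued diffusion. \emph{Ann. Probab.}, 24:698--742, 1996.

\bibitem{DZ} J. Duoandikoetxea and E. Zuazua. Moments, masses de Dirac et d\'ecomposition de fonctions. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 315:693--698, 1992.

\bibitem{EG} S. N. Ethier and R. C. Griffiths. The transition function of a Fleming-Viot process. \emph{Ann. Probab.}, 21:1571--1590, 1993.

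\bibitem{EK} S. N. Ethier and T. G. Kurtz. Fleming-Viot processes in population genetics. \emph{SIAM J. Control Optim.}, 31:345--386, 1993.

\bibitem{FV} W. H. Fleming and M. Viot. Some measure-valued Markov processes in population genetics theory. \emph{Indiana Univ. Math. J.}, 28:817--843, 1979.

\bibitem{Ki} J. F. C. Kingman. Coherent random walks arising in some genetical models. \emph{Proc. Roy. Soc. London Ser. A}, 351:19--31, 1976.

\bibitem{Lu} E. Lukacs. \emph{Characteristic Functions}. Griffin, second edition, 1970.

\bibitem{Mo} P. A. P. Moran. Wandering distributions and the electrophoretic profile. \emph{Theoret. Population Biol.}, 8:318--330, 1975.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Springer, third edition, 1999.

\bibitem{Sh} T. Shiga. Wandering phenomena in infinite-allelic diffusion models. \emph{Adv. in Appl. Probab.}, 14:457--483, 1982.

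\bibitem{Ta} S. Tavar\'e. Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theoret. Population Biol.}, 26:119--164, 1984.

\end{thebibliography}

\end{document}
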